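\documentclass[oneside,notitlepage,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fra}{Fra\"iss\'e}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{tw}{Theorem}[section]
\newtheorem{twm}{Theorem}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{remark}[tw]{Remark}

\title{A short proof of the weak KPT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

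\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Barto\v s, Bice, Dasilva Barbosa and Kubi\'s that a weak \fra\ category has the weak Ramsey property exactly when the automorphism group of its generic object is extremely amenable.
The proof works in the original generality.
It replaces the theory of amalgamable arrows by one identity describing an orbit of the group, and it quotes nothing beyond Tychonoff's theorem.

\emph{Keywords:} Weak \fra\ sequence, weak Ramsey property, extreme amenability.

\emph{2020 AMS Subject Classification:} 22F50, 05D10, 18A30, 54H11.
\end{abstract}

\tableofcontents

\section{Introduction}

Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} showed that a fixed point property of a group can encode a partition property of finite structures.
If $U$ is the limit of a \fra\ class of finite structures, then $\aut(U)$ is extremely amenable precisely when the class has the Ramsey property for embeddings.
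This \emph{KPT correspondence} has since been proved in other ways, for instance through the greatest ambit by Zucker~\cite{Zucker} and through spaces of types by Krupi\'nski and Pillay~\cite{KP}; see also Melleray's notes~\cite[Chapter~7]{Melleray}.
Ma\v sulovi\'c~\cite{Mas} carried it over to categories.

Barto\v s, Bice, Dasilva Barbosa and Kubi\'s~\cite{BBDK} extended the correspondence to the weak \fra\ categories of Kubi\'s~\cite{Kubis}.
In their setting the generic object need not be homogeneous, hom-sets may be infinite, and arrows need not be monic.
Informally, their main result reads as follows; Theorem~\ref{thm:KPT} gives the exact statement.

\begin{twm}[\cite{BBDK}]
For a weak \fra\ category $\fS$ with generic object $U$, extreme amenability of $\aut(U)$ is equivalent to the weak Ramsey property of $\fS$.
\end{twm}

The only earlier proof we know is the one in~\cite{BBDK}, and it has four components.
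The first is a characterization of the generic object by weak injectivity and weak homogeneity, with the amalgamable arrows as witnesses (Theorem~2.21 there, adapted from four results of~\cite{Kubis}).
The second is a calculus of Ramsey arrows (Lemmas~3.3 and~3.4).
The third transfers colorings between $\fS$ and $U$, using an ultrafilter in one direction and both weak injectivity and weak homogeneity in the other (Theorem~3.10).
The fourth is the criterion for extreme amenability in terms of coset spaces, quoted from~\cite[Proposition~4.2]{KPT}.

The difficulty peculiar to the weak setting is a mismatch.
The coset spaces correspond to particular arrows $u_n^m$ of a weak \fra\ sequence, whereas the weak Ramsey property supplies Ramsey arrows over which we have no control.
In~\cite{BBDK} this is resolved by showing, through repeated amalgamation, that the amalgamable arrows $u_n^m$ are themselves Ramsey.
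Our observation is that no control is needed.
If $\alpha$ is \emph{any} arrow out of a late enough term $u_m$, then the arrows into $U$ that factor through $\alpha u_n^m$ form exactly the orbit of the canonical arrow $u_n \to U$ (Lemma~\ref{lm:orbit}).
So a coloring of that orbit can be tested against whichever Ramsey arrow we are given.

As a result, amalgamable arrows, weak injectivity and the calculus of Ramsey arrows all drop out, and the theorem becomes a single cycle of three implications.
The ultrafilter and the quoted criterion are each replaced by the choice of a finite subcover.

The tools that remain are classical.
Lemma~\ref{lm:orbit} is a form of weak homogeneity~\cite{Kubis}, proved by back-and-forth.
Proposition~\ref{prop:compact} is the usual compactness argument of Ramsey theory, in the style of Gottschalk~\cite{Gottschalk}; Ma\v sulovi\'c and Zucker~\cite[Section~4]{MZ} use a similar argument together with weak homogeneity to study expansions.
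The action on the space of colorings and the statement of Lemma~\ref{lm:flow} come from~\cite[Proposition~4.2]{KPT}.
Our proof of that lemma colors a group element according to which translated open set contains a base point.
This is a familiar device, used for zero-dimensional flows in~\cite[Section~3.1]{KLM}; see also~\cite{NVT}.

\medskip

Section~2 recalls the setting and proves the orbit identity.
Section~3 proves the theorem and, as a by-product, recovers the version for individual arrows.

\section{Preliminaries}

Categories are locally small, and $\fC(a,b)$ is the set of $\fC$-arrows from $a$ to $b$.
We write composition as juxtaposition, so $gf = g \circ f$, and we extend this notation to sets of arrows elementwise.
For an arrow $\alpha\colon a \to a'$ we put
\[
	\fC(\alpha, b) := \fC(a', b)\,\alpha \subseteq \fC(a,b).
\]
A number $k \in \omega$ is identified with $\{0, \dots, k-1\}$.
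The notions defined below are those of~\cite{BBDK}.

\subsection{The setup}

Let $\fS$ be a subcategory of $\fL$, not necessarily full.
A \emph{sequence} $\vec u$ in $\fS$ consists of $\fS$-objects $u_n$ and $\fS$-arrows $u_n^m\colon u_n \to u_m$ such that $u_n^n = \id_{u_n}$ and $u_m^\ell u_n^m = u_n^\ell$ for $n \leq m \leq \ell < \omega$.
A \emph{cone} for $\vec u$ consists of an $\fL$-object $U$ and $\fL$-arrows $u_n^\infty\colon u_n \to U$ such that $u_m^\infty u_n^m = u_n^\infty$ for $n \leq m$.
We write $G := \aut(U)$ for the automorphism group of $U$ in $\fL$.

\begin{df}
The triple $(\vec u, \vec u^{\,\infty}, U)$ is a \emph{matching sequence} in $(\fS, \fL)$ if the following hold.
\begin{enumerate}[leftmargin=3.2em]
	\item[(F1)] Each $\fL$-arrow from an $\fS$-object $x$ to $U$ belongs to $u_n^\infty \fS(x, u_n)$ for some $n$.
	\item[(F2)] If $f, f' \in \fS(x, u_n)$ and $u_n^\infty f = u_n^\infty f'$, then $u_n^m f = u_n^m f'$ for some $m \geq n$.
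	\item[(BF)] Let $(k_j)$ and $(\ell_j)$ be increasing cofinal sequences in $\omega$, and let $f_j \in \fS(u_{k_j}, u_{\ell_j})$ and $g_j \in \fS(u_{\ell_j}, u_{k_{j+1}})$ satisfy $g_j f_j = u_{k_j}^{k_{j+1}}$ and $f_{j+1} g_j = u_{\ell_j}^{\ell_{j+1}}$ for all $j$.
	Then some $h \in G$ satisfies $h u_{k_j}^\infty = u_{\ell_j}^\infty f_j$ and $h^{-1} u_{\ell_j}^\infty = u_{k_{j+1}}^\infty g_j$ for all $j$.
	\item[(H)] Only the identity of $G$ fixes all the arrows $u_n^\infty$.
\end{enumerate}
\end{df}

The group $G$ acts on each set $\fL(x, U)$ by composition.
We give $G$ the topology in which the decreasing subgroups
\[
	V_n := \{g \in G : g u_n^\infty = u_n^\infty\}
\]
form a base at the identity.
By (F1), the stabilizer of any arrow from an $\fS$-object to $U$ contains some $V_m$, and so is open.
This applies in particular to $g V_n g^{-1}$, the stabilizer of $g u_n^\infty$, so we do get a group topology.
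The group $G$ is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.

\subsection{Weak \fra\ sequences}

\begin{df}
The sequence $\vec u$ is \emph{weak \fra} if the following hold.
\begin{enumerate}[leftmargin=3.2em]
	\item[(W0)] Each $\fS$-object has an $\fS$-arrow to some $u_n$.
	\item[(W1)] Each $n$ admits a number $n^+ \geq n$ with this property: for every $\fS$-arrow $f\colon u_{n^+} \to y$ there are $\ell > n^+$ and $p \in \fS(y, u_\ell)$ with $p f u_n^{n^+} = u_n^\ell$.
\end{enumerate}
\end{df}

From now on $(\vec u, \vec u^{\,\infty}, U)$ is a matching sequence in $(\fS, \fL)$ and $\vec u$ is weak \fra.
This is what it means for $U$ to be \emph{generic} over $\fS$.
We fix $n^+$ for each $n$ and put
\[
	s_n := u_n^{n^+}.
\]
By (W0), every $\fS$-object has an $\fL$-arrow to $U$.
The indices provided by (F1), (F2) and (W1) can be increased at will, by composing with arrows of the sequence.
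In particular, finitely many arrows from $\fS$-objects to $U$ always factor through a common $u_m^\infty$.

\begin{lm}\label{lm:orbit}
For every $n$ and every $\fS$-arrow $\alpha$ with domain $u_{n^+}$ we have
\[
	\fL(\alpha, U)\, s_n = G u_n^\infty .
\]
In particular, $\fL(u_{n^+}, U)\, s_n = G u_n^\infty$.
\end{lm}

\begin{proof}
The left side is nonempty and $G$-invariant, and the right side is an orbit.
So it suffices to show that $f s_n \in G u_n^\infty$ for every $f \in \fL(u_{n^+}, U)$.

Put $n_0 := n$, and use (F1) to write $f = u_{n_1}^\infty p_0$ with $n_1 > n_0$ and $p_0 \in \fS(u_{n_0^+}, u_{n_1})$.
Given $p_i \in \fS(u_{n_i^+}, u_{n_{i+1}})$, apply (W1) for $n_i$ to the arrow $s_{n_{i+1}} p_i$.
This yields $n_{i+2} > n_{i+1}$ and $p_{i+1} \in \fS(u_{n_{i+1}^+}, u_{n_{i+2}})$ such that
\[
	(p_{i+1} s_{n_{i+1}})(p_i s_{n_i}) = u_{n_i}^{n_{i+2}} .
\]
Thus the arrows $q_i := p_i s_{n_i}$ make the following diagram commute.
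\[
\begin{tikzcd}
	u_{n_0} \ar[rr] \ar[dr, "q_0"'] & & u_{n_2} \ar[rr] \ar[dr, "q_2"'] & & \cdots \\
	& u_{n_1} \ar[rr] \ar[ur, "q_1"'] & & u_{n_3} \ar[r] \ar[ur, "q_3"'] & \cdots
\end{tikzcd}
\]
By (BF) with $f_j = q_{2j}$ and $g_j = q_{2j+1}$, some $h \in G$ satisfies $h u_n^\infty = u_{n_1}^\infty q_0 = f s_n$.
\end{proof}

\section{Main results}

We first define the two Ramsey properties and pass from the infinite one to the finite one.
We then extract a coloring from an action without fixed points, and close the cycle of implications.

\subsection{The weak Ramsey property}

\begin{df}
Consider the following conditions on an $\fS$-arrow $\alpha\colon a \to a'$.
\begin{enumerate}[leftmargin=3.2em]
	\item[(wR)] Given an $\fS$-object $b$, a number $k$ and a finite set $F \subseteq \fS(\alpha, b)$, there is an $\fS$-object $v$ such that each coloring $\fS(\alpha, v) \to k$ is constant on $eF$ for some $e \in \fS(b, v)$.
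	\item[(wB)] Given a number $k$ and a finite set $F \subseteq \fL(\alpha, U)$, each coloring $\fL(\alpha, U) \to k$ is constant on $eF$ for some $e \in \fL(U, U)$.
\end{enumerate}
An arrow satisfying (wR) is a \emph{Ramsey arrow}.
The category $\fS$ has the \emph{weak Ramsey property} if each $\fS$-object is the domain of a Ramsey arrow.
The object $U$ has the \emph{weak finitary big Ramsey property} if each $\fS$-object is the domain of an $\fS$-arrow satisfying (wB).
\end{df}

Both conditions are vacuous for $k = 0$ (take $v = a'$), so we assume $k \geq 1$ throughout.

\begin{prop}\label{prop:compact}
An $\fS$-arrow $\alpha$ satisfying {\rm(wB)} is a Ramsey arrow.
\end{prop}

\begin{proof}
Fix $b$, $k$ and a finite $F \subseteq \fS(\alpha, b)$, and put $X := \fL(\alpha, U)$.
The sets
\[
	O_d := \{\phi \in k^X : \phi \text{ is constant on } dF\}, \qquad d \in \fL(b, U),
\]
are open in the compact space $k^X$.
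They cover it, by (wB) applied to $d_0 F$ for any one $d_0 \in \fL(b, U)$.
By (F1), the indices of a finite subcover form a set $u_m^\infty E$ with $E \subseteq \fS(b, u_m)$ finite.
Apply (F2) to the finitely many pairs in $EF$ that $u_m^\infty$ identifies.
After replacing $m$ by a large $m'$ and $E$ by $u_m^{m'} E$, we may thus assume that $f \mapsto u_m^\infty f$ is one-to-one on $EF$.

Now $v := u_m$ works.
Given $\psi\colon \fS(\alpha, u_m) \to k$, injectivity lets us choose $\phi \in k^X$ with $\phi(u_m^\infty f) = \psi(f)$ for all $f \in EF$.
For some $e \in E$ the coloring $\phi$ is constant on $u_m^\infty e F$, and then $\psi$ is constant on $eF$.
\end{proof}

\subsection{Extreme amenability}

\begin{lm}\label{lm:flow}
If $G$ is not extremely amenable, then there are $n, k \in \omega$, a coloring $\chi\colon G u_n^\infty \to k$ and a finite set $D \subseteq G u_n^\infty$ such that $\chi$ is not constant on $hD$ for any $h \in G$.
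\end{lm}

\begin{proof}
Let $G$ act continuously and without fixed points on a nonempty compact Hausdorff space $K$.
For $y \in K$, choose $g \in G$ moving $y$ and a neighborhood $O$ of $y$ disjoint from $gO$.
By continuity, $V_j O' \subseteq O$ for some $j$ and some open $O' \ni y$.
The set $W := V_j O'$ is then an open $V_j$-invariant neighborhood of $y$ disjoint from $gW$.
Taking a finite subcover and the largest $j$ involved, we obtain a number $n$, a cover $W_0, \dots, W_{k-1}$ of $K$ by $V_n$-invariant sets, and elements $g_i \in G$ with $W_i \cap g_i W_i = \emptyset$.

Fix $z \in K$ and put
\[
	\chi(g u_n^\infty) := \min\{i : z \in g W_i\}, \qquad
	D := \{u_n^\infty\} \cup \{g_i u_n^\infty : i < k\}.
\]
The coloring is well defined because $g u_n^\infty$ determines $g V_n$, and hence each $g W_i$.
If $\chi(h u_n^\infty) = i$, then $z \in h W_i$.
Therefore $z \notin h g_i W_i$, and so $\chi(h g_i u_n^\infty) \neq i$.
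\end{proof}

\begin{tw}[{\cite[Theorem~3.14]{BBDK}}]\label{thm:KPT}
For categories $\fS \subseteq \fL$ and a matching sequence $(\vec u, \vec u^{\,\infty}, U)$ in $(\fS, \fL)$ with $\vec u$ weak \fra, the following are equivalent.
\begin{enumerate}
	\item The group $G = \aut(U)$ is extremely amenable.
	\item The object $U$ has the weak finitary big Ramsey property.
	\item The category $\fS$ has the weak Ramsey property.
\end{enumerate}
\end{tw}

\begin{proof}
(i)$\implies$(ii).
Given an $\fS$-object $a$, take an $\fS$-arrow $t\colon a \to u_n$ and put $\alpha := s_n t$.
By Lemma~\ref{lm:orbit}, the set $X := \fL(\alpha, U)$ is the single orbit $G u_n^\infty t$.
Let $G$ act on $k^X$ by $(g\phi)(x) := \phi(g^{-1} x)$.
The action is continuous, since the points of $X$ have open stabilizers.
For $\phi \in k^X$, the closure of $G\phi$ contains a fixed point, which is a constant coloring because $X$ is an orbit.
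Given a finite $F \subseteq X$, some $g\phi$ agrees with this fixed point on $F$, and so $\phi$ is constant on $g^{-1} F$.
Hence $\alpha$ satisfies (wB).

(ii)$\implies$(iii).
This follows from Proposition~\ref{prop:compact}.

(iii)$\implies$(i).
Suppose that (i) fails, and take $n$, $k$, $\chi$, $D$ from Lemma~\ref{lm:flow}.
Let $\alpha$ be a Ramsey arrow with domain $u_{n^+}$.
By Lemma~\ref{lm:orbit} we have $D \subseteq \fL(\alpha, U)\, s_n$, so by (F1)
\[
	D = u_m^\infty F s_n \qquad \text{for some $m$ and some finite } F \subseteq \fS(\alpha, u_m).
\]
Let $v$ be given by (wR) for $b = u_{m^+}$, the number $k$ and the set $s_m F$, and pick any $d \in \fL(v, U)$.
Color $f \in \fS(\alpha, v)$ by $\chi(d f s_n)$, which is defined by Lemma~\ref{lm:orbit}.
We obtain $e \in \fS(u_{m^+}, v)$ such that $\chi$ is constant on $d e s_m F s_n$.
By Lemma~\ref{lm:orbit} once more, $d e s_m = h u_m^\infty$ for some $h \in G$.
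So $\chi$ is constant on $h u_m^\infty F s_n = hD$, a contradiction.
\end{proof}

The last step also yields the comparison of individual arrows made in \cite[Theorem~3.10]{BBDK}.

\begin{wn}
For an $\fS$-arrow $\alpha$, conditions {\rm(wR)} and {\rm(wB)} are equivalent, and they imply that $e$ in {\rm(wB)} can be taken in $G$.
\end{wn}

\begin{proof}
In view of Proposition~\ref{prop:compact}, we may assume (wR).
Let $\phi\colon \fL(\alpha, U) \to k$, and write the given finite set as $u_m^\infty F$ with $F \subseteq \fS(\alpha, u_m)$ finite.
Choose $v$ and $d$ as above, and color $f \in \fS(\alpha, v)$ by $\phi(df)$.
Then $\phi$ is constant on a set $d e s_m F$, which equals $h u_m^\infty F$ for some $h \in G$ by Lemma~\ref{lm:orbit}.
\end{proof}

\begin{remark}
Conditions (W1) and (BF) enter only through Lemma~\ref{lm:orbit}, and (F2) only through Proposition~\ref{prop:compact}.
Condition (H), which makes $G$ Hausdorff, is never used.
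\end{remark}

\begin{thebibliography}{99}

\bibitem{BBDK}
A.~Barto\v s, T.~Bice, K.~Dasilva Barbosa, W.~Kubi\'s,
\emph{The weak Ramsey property and extreme amenability},
Forum Math. Sigma 12 (2024), e96.
Numbering follows arXiv:2110.01694.

\bibitem{Gottschalk}
W.~H.~Gottschalk,
\emph{Choice functions and Tychonoff's theorem},
Proc. Amer. Math. Soc. 2 (1951), 172.

\bibitem{KPT}
A.~S.~Kechris, V.~G.~Pestov, S.~Todor\v cevi\'c,
\emph{\fra\ limits, Ramsey theory, and topological dynamics of automorphism groups},
Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{KLM}
K.~Krupi\'nski, J.~Lee, S.~Moconja,
\emph{Ramsey theory and topological dynamics of 0-dimensional flows},
arXiv:2609.25132.

\bibitem{KP}
K.~Krupi\'nski, A.~Pillay,
\emph{On the topological dynamics of automorphism groups: a model-theoretic perspective},
Arch. Math. Logic 62 (2023), 505--529.

\bibitem{Kubis}
W.~Kubi\'s,
\emph{Weak \fra\ categories},
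Theory Appl. Categ. 38 (2022), 27--63.

\bibitem{Mas}
D.~Ma\v sulovi\'c,
\emph{The Kechris--Pestov--Todor\v cevi\'c correspondence from the point of view of category theory},
arXiv:2007.14263.

\bibitem{MZ}
D.~Ma\v sulovi\'c, A.~Zucker,
\emph{From Ramsey degrees to Ramsey expansions via weak amalgamation},
arXiv:2208.07351.

\bibitem{Melleray}
J.~Melleray,
\emph{Some aspects of topological dynamics of Polish groups (with an introduction to descriptive set theory)},
arXiv:2602.23799.

\bibitem{NVT}
L.~Nguyen Van Th\'e,
\emph{Fixed points in compactifications and combinatorial counterparts},
arXiv:1701.04257.

\bibitem{Zucker}
A.~Zucker,
\emph{Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem},
Trans. Amer. Math. Soc. 368 (2016), 6715--6740.

\end{thebibliography}

\end{document}
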